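\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{pr}{{\noindent \it Proof:}}{\hfill $\blacksquare$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The Ramsey--Tur\'an threshold for powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge 4$ we determine asymptotically the minimum degree that forces the $r$-th power of a Hamilton cycle in an $n$-vertex graph with independence number $o(n)$.
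It is $\left(1-\frac{2}{r+3}+o(1)\right)n$ for odd $r$ and $\left(1-\frac{6}{3r+8}+o(1)\right)n$ for even $r$.
This proves a conjecture of Chen, Han, Tang and Yang, who gave the matching constructions and the upper bound $\left(1-\frac1r+o(1)\right)n$.
\end{abstract}

\section{Introduction}\label{sec1}

Many results in extremal graph theory describe the minimum degree at which a given spanning subgraph must appear.
For Hamilton cycles the answer is $n/2$, by Dirac's theorem \cite{Dirac}.
In the \emph{$r$-th power} of a graph, two vertices are adjacent whenever their distance in the original graph is at most $r$.
Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved the P\'osa--Seymour conjecture for large $n$: minimum degree $\frac{r}{r+1}n$ forces the $r$-th power of a Hamilton cycle.

The extremal graphs for this theorem have independent sets of linear size, and Ramsey--Tur\'an theory asks what changes when such sets are excluded (see the survey \cite{SS}).
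Let $\mathbf{RT}(n,K_r,m)$ be the largest number of edges of a $K_r$-free graph on $n$ vertices with independence number at most $m$, and put $\varrho(K_r):=\lim_{\alpha\to0}\lim_{n\to\infty}\mathbf{RT}(n,K_r,\alpha n)/\binom n2$.
For $r\ge3$, theorems of Erd\H{o}s and S\'os \cite{ES} and of Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{EHSS} give
\begin{equation}\label{eq:rho}
\varrho(K_r)=\begin{cases}1-\frac{2}{r-1}&\text{if $r$ is odd,}\\[2pt] 1-\frac{6}{3r-4}&\text{if $r$ is even.}\end{cases}
\end{equation}

Spanning subgraphs entered this theory with the work of Balogh, Molla and Sharifzadeh \cite{BMS} on triangle factors.
Knierim and Su \cite{KnS} showed that for $r\ge4$ the threshold for a $K_r$-factor drops to $\left(1-\frac2r+o(1)\right)n$ when $\alpha(G)=o(n)$, and Hou, Wang and Yin \cite{HWY} recently extended this to graphs without large $K_\ell$-free sets.
For powers of Hamilton cycles, Chen, Han, Tang and Yang \cite{CHTY} proved the following theorem, whose case $r=2$ had been conjectured by Staden and Treglown \cite{ST}.

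\begin{theorem}[\cite{CHTY}]\label{thm:old}
For all $r\ge2$ and $\mu>0$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\left(1-\frac1r+\mu\right)n$ and $\alpha(G)\le\alpha n$ contains the $r$-th power of a Hamilton cycle.
\end{theorem}

The constant $1-\frac1r$ is optimal for $r=2,3$. For larger $r$ they predicted a smaller one.

\begin{conj}[\cite{CHTY}]\label{conj}
For $r\ge4$, Theorem~\ref{thm:old} remains true with $\frac{2-\varrho(K_r)}{3-2\varrho(K_r)}$ in place of $1-\frac1r$.
\end{conj}

To our knowledge no case of this conjecture was known, and Theorem~\ref{thm:old} was the best upper bound for every $r\ge 4$.

\subsection{Main result}

We prove Conjecture~\ref{conj} in full. Define
\[
\tau(r):=\begin{cases}4&\text{if $r=2$,}\\ r+3&\text{if $r\ge3$ is odd,}\\ r+\frac83&\text{if $r\ge4$ is even.}\end{cases}
\]
By \eqref{eq:rho}, we have $1-\frac{2}{\tau(r)}=\frac{2-\varrho(K_r)}{3-2\varrho(K_r)}$ for all $r\ge3$.

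\begin{theorem}\label{thm:main}
For all $r\ge2$ and $\mu>0$ there are $\alpha>0$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with
\[
\delta(G)\ge\left(1-\frac{2}{\tau(r)}+\mu\right)n\qquad\text{and}\qquad\alpha(G)\le\alpha n
\]
contains the $r$-th power of a Hamilton cycle.
\end{theorem}

For $r=4,5,6$ this replaces the constants $\frac34,\frac45,\frac56$ of Theorem~\ref{thm:old} by $\frac7{10},\frac34,\frac{10}{13}$.
The cases $r=2,3$ are those of Theorem~\ref{thm:old}. We include them because the proof covers them at no extra cost.

\subsection{The lower bound}

The constant in Theorem~\ref{thm:main} is best possible for every $r$.
Two disjoint cliques show this for $r=2$, and the \emph{connecting barrier} of \cite{CHTY} shows it for $r\ge3$.

\begin{prop}[\cite{CHTY}]\label{prop:lower}
Let $r\ge3$ and $\mu,\alpha>0$. For every large $n$, some $n$-vertex graph $G$ with $\delta(G)\ge\left(1-\frac2{\tau(r)}-\mu\right)n$ and $\alpha(G)\le\alpha n$ does not contain the $r$-th power of a Hamilton cycle.
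\end{prop}

This graph has two cliques of order about $2n/\tau(r)$ with no edges between them.
Both are completely joined to the remaining vertices, which span an almost regular $K_r$-free graph with small independence number and density close to $\varrho(K_r)$.
The $r$-th power of a cycle could pass from one clique to the other only through a copy of $K_r$ in this third part.

\subsection{Proof strategy}

The proof of Theorem~\ref{thm:old} in \cite{CHTY} joins any two disjoint ordered copies of $K_r$ by the $r$-th power of a short path.
This is impossible below minimum degree $\left(1-\frac1r\right)n$, where a copy of $K_r$ may have no common neighbour.
We therefore make all connections in one fixed reduced multigraph, whose double edges record regular pairs of density above $\frac12$.
A clique of $G$ is modelled by a \emph{block}: a clique of the multigraph in which some vertices, pairwise joined by double edges, are taken twice.
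This device goes back to \cite{EHSS}, and we use the multigraph language of \cite{KnS}.

The main new ingredient is the Connecting Lemma (Lemma~\ref{lem:connect}).
It says that any two blocks of order $r+2$ are joined by a chain of such blocks along which the $r$-th power of a path can travel.
To prove it, we take two blocks that cannot be joined and share as many doubled vertices as possible.
A count of missing edges then gives a contradiction for odd $r$.
For even $r$, we swap the roles of a doubled vertex and an undoubled one to obtain a second extremal configuration, and the two configurations together give the constant $\frac83$.

We then grow a single path power through a fractional tiling by blocks.
Because the blocks have order $r+2$, most of it can be made of $(r+1)$-th powers of paths, so a sparse random set $A$ of its vertices can be removed at will.
As in \cite{CHTY}, which follows the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, such a set serves as a reservoir for picking up the uncovered vertices and closing the cycle.

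\subsection{Basic notation}

An \emph{$r$-path} is a sequence of distinct vertices in which any two vertices at most $r$ places apart are adjacent.
For a vertex set $S$ we write $N(S)$ for its common neighbourhood, so $N(\emptyset)$ is the whole vertex set.
No vertex is adjacent to itself.
We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$, and $\one_S$ is the indicator function of $S$.
Let $[k]:=\{1,\dots,k\}$.
The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$.
From now on $r\ge2$ is fixed and $\tau:=\tau(r)$. Note that $\tau\ge r+2\ge4$.

Section~\ref{sec2} derives Theorem~\ref{thm:main} from four lemmas and proves the two short ones.
The Connecting Lemma is proved in Section~\ref{sec3} and the Extension Lemma in Section~\ref{sec4}.

\section{Proof of Theorem \ref{thm:main}}\label{sec2}

\subsection{Regularity}

The density of a pair of disjoint vertex sets is $d(A,B):=e(A,B)/(|A||B|)$.
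The pair is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|\le\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$.
In that case, for each such $B'$, all but at most $\eps|A|$ vertices of $A$ have at least $(d(A,B)-\eps)|B'|$ neighbours in $B'$.

\begin{lemma}[Degree form of the Regularity Lemma \cite{KoS}]\label{lem:reg}
For every $\eps>0$ there is $k_0$ such that, for every $\beta\in[0,1]$ and every graph $G$ of sufficiently large order $n$, there are a partition $V(G)=V_0\cup V_1\cup\dots\cup V_k$ and a spanning subgraph $G'\subseteq G$ with the following properties:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $k\le k_0$, $|V_0|\le\eps n$, and the clusters $V_1,\dots,V_k$ have the same size $m$;
\item $d_{G'}(v)>d_G(v)-(\beta+\eps)n$ for every vertex $v$;
\item in $G'$, every cluster is independent and every pair of clusters is $\eps$-regular with density $0$ or at least $\beta$.
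\end{enumerate}
\end{lemma}

We call this an \emph{$(\eps,\beta)$-regular partition}.
Its \emph{reduced multigraph} has vertex set $[k]$.
Two vertices $u,v$ are joined by a \emph{double edge} if $d_{G'}(V_u,V_v)\ge\frac12+\beta$, by a \emph{single edge} if $\beta\le d_{G'}(V_u,V_v)<\frac12+\beta$, and are non-adjacent otherwise.

All our multigraphs are loopless and have only single and double edges. We measure missing edges by the symmetric function
\[
a_u(v):=\begin{cases}0&\text{if $uv$ is a double edge,}\\1&\text{if $uv$ is a single edge,}\\2&\text{if $u$ and $v$ are non-adjacent, in particular if $u=v$.}\end{cases}
\]
A non-empty multigraph $R$ is \emph{dense} if $\sum_{v\in V(R)}a_u(v)<\frac4\tau|R|$ for every $u\in V(R)$.

\subsection{Main tools}

A \emph{clique} of $R$ is a set of pairwise adjacent vertices. It is \emph{strong} if all its edges are double.

\begin{defn}[Block]
A \emph{block} of $R$ is a pair $Q=(X,Z)$ of disjoint vertex sets such that $X\cup Z$ is a clique and $X$ is a strong clique. We call $X$ the \emph{core} of $Q$.
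We identify $Q$ with the multiset containing each vertex of $X$ twice and each vertex of $Z$ once, and write $Q(u)$ for the multiplicity of $u$.
The \emph{order} of $Q$ is $|Q|:=2|X|+|Z|$, and a \emph{$t$-block} is a block of order $t$.
\end{defn}

Every submultiset of a block is again a block.

\begin{defn}[Link]
Two blocks $Q=(X,Z)$ and $Q'=(X',Z')$ of order at least $r+2$ are \emph{linked} if at least one of the following holds:
\begin{enumerate}[label=(\textbf{L\arabic*})]
\item\label{L1} some $(r+1)$-block is contained in both $Q$ and $Q'$;
\item\label{L2} $2|X\cap X'|+|Z\cap Z'|\ge r$.
\end{enumerate}
\end{defn}

Our first three lemmas concern only the multigraph. The first is the one that needs the exact value of $\tau$.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
In a dense multigraph, any two $(r+2)$-blocks are joined by a sequence of $(r+2)$-blocks in which consecutive blocks are linked.
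\end{lemma}

\begin{lemma}[Tiling Lemma]\label{lem:tile}
The $(r+2)$-blocks of a dense multigraph $R$ can be given weights $y_Q\ge0$ such that $\sum_Qy_QQ(u)=1$ for every $u\in V(R)$.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $R$ be a dense multigraph and let $D\subseteq V(R)$ with $|D|\le\frac2\tau|R|$. Then some $(r+2)$-block of $R$ contains an $r$-block that avoids $D$.
\end{lemma}

The fourth lemma turns blocks into $r$-paths of $G$.
For each $(r+2)$-block $Q=(X,Z)$ we fix an ordering
\[
\omega(Q):=x_1x_1x_2x_2\dots x_{|X|}x_{|X|}\,z_1z_2\dots z_{|Z|}
\]
of its elements, with the core first.
The next definition refers to a regular partition with clusters of size $m$ and to a constant $\eta>0$.

\begin{defn}[Port]
Let $P=v_1\dots v_t$ be an $r$-path in $G$ with $t\ge r$, and let $Q$ be an $(r+2)$-block with $\omega(Q)=u_1\dots u_{r+2}$.
A \emph{$Q$-port} at the end $v_t$ is a set $C\subseteq V(G)\setminus V(P)$ that consists of $\lceil\eta m\rceil$ vertices from each cluster $V_u$ with $u\in Q$, and satisfies
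\[
C\cap V_{u_i}\subseteq N(\{v_{t-r+i},\dots,v_t\})\quad\text{for every }i\in[r].
\]
Ports at the end $v_1$ are defined by reversing $P$.
\end{defn}

\begin{lemma}[Extension Lemma]\label{lem:extend}
Let $\ell\ge3$ be an integer, $h:=\ell(r+2)^3$ and $\beta,\gamma\in(0,\frac12)$, and suppose that $\frac1m\ll\eps\ll\eta\ll\beta,\gamma,\frac1h$.
Let $G$ have an $(\eps,\beta)$-regular partition with clusters of size $m$, and let $\alpha(G)\le\eps m$.
Let $Q,Q'$ be $(r+2)$-blocks of the reduced multigraph, possibly equal, and let $U\subseteq V(G)$ satisfy $|U\cap V_u|\ge\gamma m$ for all $u\in Q\cup Q'$.
\begin{enumerate}[label={\rm(\textbf{E\arabic*})},series=ext]
\item\label{E1} There is an $r$-path in $G[U]$ on at most $h$ vertices whose two ends have disjoint $Q$-ports contained in $U$.
\end{enumerate}
Now let $P$ be an $r$-path that avoids $U$ and has a $Q$-port $C$ at one end.
An \emph{extension} of $P$ is an $r$-path obtained by appending to this end at most $h$ vertices of $C\cup U$, all from clusters of $Q\cup Q'$, such that the new end has a $Q'$-port contained in $U$.
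\begin{enumerate}[resume*=ext]
\item\label{E2} If $Q$ and $Q'$ are linked, then $P$ has an extension.
\item\label{E3} If $Q'=Q$, then $P$ has an extension whose new vertices form an $(r+1)$-path. This $(r+1)$-path consists of $\ell$ consecutive groups of $r+2$ vertices, each with $Q(u)$ vertices in $V_u$ for every $u$.
\item\label{E4} Let $Q'=Q$ and $v\in V(G)\setminus(V(P)\cup C\cup U)$. Suppose that some $r$-block $T\subseteq Q$ satisfies $|N(v)\cap U\cap V_u|\ge\gamma m$ for all $u\in T$. Then $P$ has an extension in which, besides vertices as above, the vertex $v$ is also appended.
\end{enumerate}
Finally, paths can be closed up.
\begin{enumerate}[resume*=ext]
\item\label{E5} An $r$-path with $Q$-ports $C$ and $C'$ at its two ends can be completed to the $r$-th power of a cycle by appending vertices of $C\cup C'$.
\end{enumerate}
\end{lemma}

These four lemmas imply the main theorem.

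\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants
\[
\tfrac1n\ll\alpha\ll\eps\ll\eta\ll\gamma\ll\tfrac1\ell\ll\beta\ll\mu,\tfrac1r,
\]
and put $h:=\ell(r+2)^3$ and $\zeta:=\frac{\beta}{8\ell(r+2)}$.
Take an $(\eps,\beta)$-regular partition of $G$ with $k$ clusters of size $m$ and reduced multigraph $R$.
Since $k$ is bounded in terms of $\eps$, we have $\alpha(G)\le\eps m$.
We write $O(1)$ for quantities bounded in terms of $k$ and $h$.

Fix $u\in[k]$. Counting the edges of $G'$ that meet $V_u$ gives $\sum_{v\in[k]-u}d_{G'}(V_u,V_v)\ge(1-\frac2\tau+\mu-\beta-2\eps)k$.
Also $d_{G'}(V_u,V_v)\le1-\frac12a_u(v)+\beta$. Hence
\begin{equation}\label{eq:Rdeg}
\sum_{v\in[k]}a_u(v)\le\left(\tfrac4\tau-\mu\right)k.
\end{equation}
In particular $R$ is dense.
For $v\in V(G)$ let $D_v:=\{u\in[k]:|N(v)\cap V_u|<\beta m\}$.
Then $|D_v|(1-\beta)m\le(\frac2\tau-\mu)n$, so
\begin{equation}\label{eq:Dv}
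|D_v|\le\left(\tfrac2\tau-\tfrac\mu2\right)k.
\end{equation}

Throughout the construction we maintain an $r$-path with disjoint ports at its two ends.
The set $U$ in Lemma~\ref{lem:extend} will always avoid the current path and both current ports, so an extension at one end leaves the port at the other end intact.
By Lemma~\ref{lem:connect} and \ref{E2}, we can give an end a $Q$-port, for any prescribed $(r+2)$-block $Q$, by appending $O(1)$ vertices. We call this \emph{moving to $Q$}.

\medskip\noindent\textbf{Phase 1: an almost spanning $r$-path.}
In this phase $U$ consists of all vertices outside the current path and ports.
Take the weights $y_Q$ from Lemma~\ref{lem:tile}, and start a path by applying \ref{E1} to some $(r+2)$-block $Q_0$.
Working at one end, for each $(r+2)$-block $Q$ in turn we move to $Q$ and apply \ref{E3} exactly $\lfloor(1-2\gamma)y_Qm/\ell\rfloor$ times.
We call the $(r+1)$-paths added by \ref{E3} \emph{segments}.
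Altogether the segments take $(1-2\gamma)m-O(1)$ vertices from each cluster, and the other steps take $O(1)$ vertices.
Thus $|U\cap V_u|\ge2\gamma m-2\eta m-O(1)\ge\gamma m$ for all $u$ at all times, and every step is possible.
Let $P_1$ be the resulting $r$-path.

\medskip\noindent\textbf{Phase 2: the reservoir.}
A vertex of a segment is \emph{inner} if it is in neither the first nor the last group of that segment.
Each cluster contains at least $(1-\frac2\ell)(1-3\gamma)m\ge(1-\frac\beta2)m$ inner vertices.
Form a set $A$ by choosing one inner vertex from each segment, uniformly and independently.
If $S$ is a subset of a cluster and $|S|\ge\beta m$, then $|S\cap A|$ is a sum of independent indicator variables with mean at least $\frac{\beta m}{2\ell(r+2)}=4\zeta m$.
By Chernoff's inequality and a union bound, we can fix $A$ such that
\begin{equation}\label{eq:A}
|A\cap V_u|\ge3\zeta m\ \text{ for all }u\in[k],\qquad
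|N(v)\cap A\cap V_u|\ge3\zeta m\ \text{ for all }v\in V(G),\ u\in[k]\setminus D_v.
\end{equation}
Deleting one vertex from an $(r+1)$-path leaves an $r$-path, and deleting an inner vertex does not affect the first or last $r$ vertices of its segment. Therefore
\begin{equation}\label{eq:flex}
\text{for all $A'\subseteq A$, the sequence $P_1-A'$ is an $r$-path with the same first and last $r$ vertices as $P_1$.}
\end{equation}

Replace $P_1$ by $P_1-A$, keeping its ports.
From now on $U$ consists of the vertices of $A$ outside the current path and ports.
Every $(r+2)$-block is linked to itself, so we can apply \ref{E2} once at each end to get an $r$-path $P_2$ whose ports both lie in $A$.
The set $L:=V(G)\setminus(V(P_2)\cup A)$ has size at most $\eps n+3\gamma n\le4\gamma n$.

\medskip\noindent\textbf{Phase 3: the remaining vertices.}
We first assign to each $v\in L$ an $(r+2)$-block $Q_v$ containing an $r$-block $T_v$ that avoids $D_v$.
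We do this for one vertex at a time. Let $B$ be the set of $u\in[k]$ that already belong to $Q_v$ for at least $\zeta m/h$ vertices $v$. Then
\[
|B|\le\frac{(r+2)|L|h}{\zeta m}\le\frac\mu4k.
\]
By \eqref{eq:Rdeg} and \eqref{eq:Dv}, the multigraph $R-B$ is dense and $|D_v|\le\frac2\tau(k-|B|)$.
So Lemma~\ref{lem:cover} provides the next pair $T_v\subseteq Q_v$ inside $R-B$.
In the end, each $u\in[k]$ belongs to $Q_v$ for at most $\zeta m/h+1$ vertices $v$.

Return to the end at which we worked in Phase 1.
For each $(r+2)$-block $Q$ in turn, move to $Q$ and apply \ref{E4} to each $v\in L$ with $Q_v=Q$.
Then move to $Q_0$.
The applications of \ref{E4} take at most $\zeta m+h$ vertices from each set $A\cap V_u$, and the moves take $O(1)$ vertices.
Together with the ports, fewer than $2\zeta m$ vertices of $A\cap V_u$ lie outside $U$ at any time.
Since $\zeta\ge\gamma$, \eqref{eq:A} shows that every step is possible.

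Both ends now have $Q_0$-ports.
By \ref{E5} we obtain the $r$-th power of a cycle that contains $P_1-A$ as an interval and covers $V(G)\setminus A$.
Let $A'$ be the set of vertices of $A$ on this cycle.
By \eqref{eq:flex} we may replace the interval $P_1-A$ by $P_1-A'$, which gives the $r$-th power of a Hamilton cycle.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:tile} and Lemma \ref{lem:cover}}\label{sec:short}

We begin with a way of counting missing edges that is also used in Section~\ref{sec3}.
Let $R$ be a dense multigraph.
Put $b_u(v):=1$ if $a_u(v)=2$ and $b_u(v):=0$ otherwise, so that $b_u\le\frac12a_u$.
For a vertex set $S$ let $a_S:=\sum_{u\in S}a_u$ and $b_S:=\sum_{u\in S}b_u$.
For a block $Q=(X,Z)$ let
\[
f_Q:=a_X+b_Z.
\]
For a non-negative function $f$ on $V(R)$ define $\|f\|:=\frac{\tau}{2|R|}\sum_vf(v)$. Since $R$ is dense,
\begin{equation}\label{eq:norm}
\|a_u\|<2,\qquad\|b_u\|<1,\qquad\text{and}\qquad\|f\|\ge\tau\ \text{ whenever $f\ge2$ everywhere.}
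\end{equation}
In particular $\|f_Q\|<|Q|$ for every non-empty block $Q$.

A block $(X,Z)$ is \emph{saturated in $S\subseteq V(R)$} if $X$ is a maximal strong clique of $R[S]$ and $X\cup Z$ is a maximal clique of $R[S]$.
This greedy choice is also used in \cite{KnS}.

\begin{fac}\label{fac:sat}
If $Q$ is saturated in $S$, then $f_Q\ge2$ on $S$. Consequently, every strong clique of $R$ is contained in the core of a block of order at least $r+2$.
\end{fac}

\begin{proof}
Let $v\in S$. The maximality of $X$ gives $a_X(v)\ge1$.
If $a_X(v)=1$, then $v\in N(X)$, and the maximality of $X\cup Z$ gives $b_Z(v)\ge1$.
For the second statement, extend the strong clique to the core of a block $Q$ saturated in $V(R)$. By \eqref{eq:norm}, $|Q|>\tau\ge r+2$.
\end{proof}

\begin{fac}\label{fac:grow}
Let $Q$ be a block and let $f_Q(v)\le1$. Then a block of order $|Q|+1$ can be obtained from $Q$ by deleting at most one element and adding copies of $v$.
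\end{fac}

\begin{proof}
Let $Q=(X,Z)$. If $b_Z(v)=0$, then $v\in N(X\cup Z)$ and we take $(X,Z+v)$.
Otherwise $a_X(v)=0$ and $b_z(v)=1$ for exactly one $z\in Z$, possibly $z=v$. Then we take $(X+v,Z-z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $Q$ be saturated in $V(R)\setminus D$.
Then $f_Q+2\cdot\one_D\ge2$ everywhere and $\|\one_D\|\le1$, so $|Q|+2>\tau\ge r+2$.
Choose an $(r+1)$-block $Q'\subseteq Q$.
As $\|f_{Q'}\|<\tau$, some vertex $v$ has $f_{Q'}(v)\le1$.
Fact~\ref{fac:grow} gives an $(r+2)$-block that contains at least $r$ elements of $Q'$.
\end{proof}

Fractional tilings of this kind were used by Knierim and Su \cite{KnS}.
The exchange argument below appears in a more general form in \cite[Proposition~3.4]{HWY}, and we include it for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
Put $t:=r+2$. Choose weights $y_Q\ge0$ on the $t$-blocks that maximize $\sum_Qy_Q$ subject to $x(u):=1-\sum_Qy_QQ(u)\ge0$ for all $u$.
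Suppose that $S:=\{u:x(u)>0\}$ is non-empty.

Let $v\in S$ and $y_Q>0$. We claim that $f_Q(v)\ge2$.
Otherwise Fact~\ref{fac:grow} gives a $(t+1)$-block $Q^+$ with $Q^+(u)\le Q(u)$ for all $u\ne v$.
Decrease $y_Q$ by a small $\xi>0$, and for each of the $t+1$ elements of $Q^+$ add $\xi/t$ to the weight of the block obtained by deleting that element.
This does not decrease $x(u)$ for any $u\neq v$, and it increases the total weight, a contradiction.

Since $2f_Q\le\sum_uQ(u)a_u$, every $v\in S$ therefore satisfies
\[
\sum_u(1-x(u))a_u(v)\ge\sum_Q2y_Qf_Q(v)\ge4\sum_Qy_Q=\frac4t\sum_u(1-x(u)).
\]
As $\sum_ua_u(v)<\frac4t|R|$, it follows that $\sum_ux(u)a_v(u)<\frac4t\sum_ux(u)$ for all $v\in S$.
Now let $Q$ be saturated in $S$. By Fact~\ref{fac:sat},
\[
2\sum_ux(u)\le\sum_ux(u)f_Q(u)\le\frac12\sum_{v\in S}Q(v)\sum_ux(u)a_v(u)<\frac{2|Q|}t\sum_ux(u).
\]
Hence $|Q|>t$. So $S$ supports a $t$-block, whose weight can be increased, a contradiction.
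\end{proof}

\section{Connecting blocks}\label{sec3}

In this section we prove Lemma~\ref{lem:connect}, using the notation of Subsection~\ref{sec:short}.
Let $R$ be a dense multigraph.
Call a block \emph{large} if its order is at least $r+2$.
Two large blocks are \emph{equivalent} if they are joined by a sequence of large blocks in which consecutive blocks are linked.

\begin{lemma}\label{lem:equiv}
All large blocks of $R$ are equivalent.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Two $(r+2)$-blocks inside the same large block can be transformed into each other by exchanging one element at a time, and each exchange satisfies \ref{L1}.
By Lemma~\ref{lem:equiv}, it remains to show that two linked large blocks $(X,Z)$ and $(X',Z')$ contain linked $(r+2)$-blocks.
If they share an $(r+1)$-block $T$, choose in each of them an $(r+2)$-block containing $T$.
Otherwise $T:=(X\cap X',Z\cap Z')$ has order exactly $r$, and we again choose in each of them an $(r+2)$-block containing $T$.
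The vertices of $T$ keep their multiplicities, so \ref{L2} still holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Call a strong clique \emph{bad} if it is contained in the cores of two inequivalent large blocks.
Suppose that the lemma fails, so that the empty set is bad.
Let $X$ be any bad set of maximum size, and put
\[
s:=r-2|X|,\qquad M:=N(X),\qquad W:=\{v:a_X(v)=0\}\subseteq M.
\]
By \ref{L2} we have $s\ge1$. We shall use repeatedly that
\begin{equation}\label{eq:aX}
a_X\ge1\text{ outside }W\qquad\text{and}\qquad a_X\ge2\text{ outside }M.
\end{equation}
For $v\in W$, the strong clique $X+v$ is not bad.
So the large blocks whose cores contain $X+v$, which exist by Fact~\ref{fac:sat}, all lie in one equivalence class. We denote this class by $[v]$.

\begin{claim}\label{cl1}
We have $\|\one_W\|\ge1$.
\end{claim}

\begin{pr}
Suppose not. By \eqref{eq:aX} we have $a_X+\one_M+\one_W\ge2$ everywhere, so $\|\one_M\|>\tau-2|X|-1\ge s+1$.
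Since $\|b_u\|<1$ for every $u$, any set of at most $s+1$ vertices has a common neighbour in $M$.
In particular, every clique in $M$ of size at most $s+1$ extends to a clique in $M$ of size $s+2$.

We first show that all large blocks with core exactly $X$ are equivalent.
Otherwise choose inequivalent large blocks $(X,Z_1)$ and $(X,Z_2)$ with $Z_0:=Z_1\cap Z_2$ as large as possible.
By \ref{L2}, $|Z_0|\le s-1$.
Pick $z_i\in Z_i\setminus Z_0$ for $i=1,2$, and a common neighbour $v\in M$ of $Z_0+z_1+z_2$.
Extend $Z_0+z_i+v$ to a clique $Z_i'\subseteq M$ of size $s+2$.
Consecutive sets in the sequence $Z_1,Z_1',Z_2',Z_2$ share more than $|Z_0|$ vertices.
So the four corresponding blocks are equivalent, a contradiction.

Let $\mathcal C$ be the class containing the large blocks with core $X$.
Every $v\in W$ lies in a clique $Z\subseteq M$ of size $s+2$, and the block $(X+v,Z-v)$ contains $(X,Z)$. Thus $[v]=\mathcal C$.
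Hence every large block whose core contains $X$ belongs to $\mathcal C$, which is impossible as $X$ is bad.
\end{pr}

\begin{claim}\label{cl2}
There are $p,q\in W$ with $[p]\ne[q]$.
\end{claim}

\begin{pr}
Since $X$ is bad, it suffices to show that every large block $Q=(X,Z)$ with core exactly $X$ belongs to $[v]$ for some $v\in W$.
By \ref{L1} we may assume that $Z$ is a maximal clique in $M$, so that $b_Z\ge1$ on $M$.
Write $|Z|=s+t$, where $t\ge2$.

If $b_Z\ge t+1$ on $W$, then \eqref{eq:aX} gives $f_Q\ge2+(t-1)\one_W$ everywhere. By Claim~\ref{cl1},
\[
r+t=|Q|>\|f_Q\|\ge\tau+t-1\ge r+t+1,
\]
which is absurd.
So some $v\in W$ has $b_Z(v)\le t$, and then $Z':=Z\cap N(v)$ has size at least $s$.
The block $(X+v,Z')$ is large, and it is linked to $Q$ by \ref{L2}.
\end{pr}

\begin{claim}\label{cl3}
Let $p,q\in W$ with $[p]\ne[q]$, and let $Z$ be a maximal clique in $N(X+p+q)$. Then $|Z|=s-1$, and
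\[
g:=a_X+b_Z+a_p+a_q\ge2\quad\text{everywhere.}
\]
Moreover, $p$ and $q$ are non-adjacent.
\end{claim}

\begin{pr}
If $v,v'\in W$ are joined by a double edge, then $X+v+v'$ lies in the core of a large block, so $[v]=[v']$.
Hence no vertex of $W$ is joined by double edges to both $p$ and $q$. Together with \eqref{eq:aX}, this gives $a_X+a_p+a_q\ge1$ everywhere.
On $N(X+p+q)$ we also have $b_Z\ge1$, and outside this set we have $a_X+a_p+a_q\ge2$.
Thus $g\ge2$ everywhere.

By \eqref{eq:norm}, $2|X|+|Z|+4>\tau\ge r+2$, so $|Z|\ge s-1$.
If $|Z|\ge s$, then $(X+p,Z)$ and $(X+q,Z)$ are large and satisfy \ref{L2}, contrary to $[p]\ne[q]$. So $|Z|=s-1$.
Finally, if $p$ and $q$ were adjacent, then $(X+p,Z+q)$ and $(X+q,Z+p)$ would be large blocks sharing the $(r+1)$-block $(X,Z+p+q)$, again contrary to $[p]\ne[q]$.
\end{pr}

Fix $p,q,Z$ and $g$ as in Claim~\ref{cl3}. Then
\[
\tau\le\|g\|<2|X|+(s-1)+4=r+3.
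\]
This is a contradiction if $r$ is odd.
So assume from now on that $r$ is even. Then $s$ is even, and hence $Z\ne\emptyset$.
For each $v\in W$, the class $[v]$ differs from $[p]$ or from $[q]$. So the last part of Claim~\ref{cl3} gives
\begin{equation}\label{eq:pq}
b_p+b_q\ge1\text{ on }W.
\end{equation}

\begin{claim}\label{cl4}
We can choose $Z$ so that it contains a vertex $z$ with $a_X(z)=1$ and $a_p(z)=a_q(z)=0$.
\end{claim}

\begin{pr}
Take any $z_0\in Z$. The function $g':=a_X+b_{Z-z_0}+a_p+a_q$ satisfies $\|g'\|<r+2\le\tau$, so $g'(z)\le1$ for some vertex $z$.
By \eqref{eq:pq} we have $a_p+a_q\ge2$ on $W$, so $z\notin W$.
Therefore $a_X(z)=1$ and $b_{Z-z_0}(z)=a_p(z)=a_q(z)=0$.
It follows that $Z-z_0+z$ is a clique of size $s-1$ in $N(X+p+q)$. It is maximal by Claim~\ref{cl3}, so we may use it in place of $Z$.
\end{pr}

Fix such $Z$ and $z$. Then $z$ is joined by a single edge to one vertex $u\in X$, and by double edges to all of $X-u+p+q$.
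In particular $X\ne\emptyset$, so $r\ge4$ and $\tau=r+\frac83$.
We now swap the roles of $u$ and $z$ by setting
\[
X^*:=X-u+z\qquad\text{and}\qquad Z^*:=Z-z+u.
\]

\begin{claim}\label{cl5}
We have $a_{X^*}+b_{Z^*}+a_p+a_q\ge2$ everywhere.
\end{claim}

\begin{pr}
Since $\|a_X+b_Z+a_p+b_q\|<r+2$, some vertex $p'$ has $(a_X+b_Z+a_p+b_q)(p')\le1$.
By \eqref{eq:aX} and \eqref{eq:pq}, $a_X+a_p+b_q\ge1$ everywhere, so $b_Z(p')=0$.
Also $(a_X+a_p)(p')\le1$. Hence $p'$ is adjacent to all vertices of $(X+p)\cup Z$.
Therefore
\[
Q_p:=(X+p,Z+p')\qquad\text{and}\qquad Q_p^*:=(X^*+p,Z^*+p')
\]
are $(r+2)$-blocks. Both contain the $(r+1)$-block $(X-u+p,Z+u+p')$, so $Q_p^*\in[p]$.
By symmetry, some block $Q_q^*\in[q]$ has core $X^*+q$.

Thus $X^*$ is also a bad set of maximum size, and the classes that $p$ and $q$ determine with respect to $X^*$ are different.
So Claim~\ref{cl3} applies to $X^*$, $p$ and $q$.
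The set $Z^*$ is a clique of size $s-1$ in $N(X^*+p+q)$. By that claim it is maximal, and the required inequality holds.
\end{pr}

Let $\rho:=a_{X-u}+b_{Z-z}+a_p+a_q$. This function takes non-negative integer values, and $\|\rho\|<2(|X|-1)+(s-2)+4=r$.
Claims~\ref{cl3} and~\ref{cl5} say that
\[
\rho+a_u+b_z\ge2\qquad\text{and}\qquad\rho+a_z+b_u\ge2\qquad\text{everywhere.}
\]
Consider any vertex $v$.
If $\rho(v)=0$, then $a_u(v)$ and $a_z(v)$ are both positive and not both equal to $1$, so $a_u(v)+a_z(v)\ge3$.
If $\rho(v)=1$, then they are both positive or one of them equals $2$, so $a_u(v)+a_z(v)\ge2$.
Consequently $\rho+\frac23(a_u+a_z)\ge2$ everywhere, and \eqref{eq:norm} gives
\[
\tau\le\left\|\rho+\tfrac23(a_u+a_z)\right\|<r+\tfrac83=\tau.
\]
This contradiction proves the lemma.
\end{proof}

\section{Extending $r$-paths}\label{sec4}

It remains to prove Lemma~\ref{lem:extend}.
We describe each required piece of path by a word whose letters are vertices of the reduced multigraph $R$, in the spirit of the good walks of \cite{CHTY}, and then embed that word.

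\subsection{Main tools}

\begin{defn}[Pattern]
Let $H$ be a graph in which each vertex is labelled with a vertex of $R$, its \emph{letter}.
The \emph{cells} of $H$ are the components of the subgraphs induced by the individual letters.
A vertex is \emph{paired} if its cell has at least two vertices.
We call $H$ a \emph{pattern} if
\begin{enumerate}[label=(\textbf{P\arabic*})]
\item\label{P1} every cell is a path;
\item\label{P2} whenever two adjacent vertices of $H$ have different letters, these letters are adjacent in $R$, and they are joined by a double edge if both vertices are paired.
\end{enumerate}
A union $O$ of cells \emph{may be left open} if, for every edge between $O$ and a paired vertex outside $O$, the two letters are joined by a double edge.
\end{defn}

The next lemma is a variant of the embedding lemmas in \cite{EHSS,KnS}. It is proved in Subsection~\ref{sec:embed}.
For repeated use it matters that $c$ does not depend on $\eta$.

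\begin{lemma}\label{lem:embed}
For all $h\in\mathbb N$ and $\beta\in(0,\frac12)$ there is $c>0$ such that the following holds whenever $\frac1m\ll\eps\ll\eta,\beta,\frac1h$.
Let $G$ have an $(\eps,\beta)$-regular partition with clusters of size $m$ and reduced multigraph $R$, and let $\alpha(G)\le\eps m$.
Let $H$ be a pattern on at most $h$ vertices, and let $O$ be a union of cells that may be left open.
For each cell $F$, let $U_F$ be a set of at least $\eta m$ vertices in the cluster of its letter.

Then there is an embedding $\psi$ of $H-O$ into $G$ that maps each cell $F$ outside $O$ into $U_F$.
Moreover, each cell $F\subseteq O$ has a set $C_F\subseteq U_F$ of at least $c|U_F|$ vertices that are not used by $\psi$ and are adjacent to $\psi(i)$ for every $i\notin O$ with a neighbour in $F$.
\end{lemma}

The \emph{graph of a word} has the positions of the word as its vertices, and two positions are adjacent if they are at most $r$ apart.
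For a block $Q$, a word is a \emph{$Q$-word} if any $r+1$ consecutive letters form a submultiset of $Q$.
The graph of a $Q$-word is a pattern.
Indeed, each position has at most one earlier and at most one later neighbour with the same letter, which gives \ref{P1}.
The letters of paired positions lie in the core of $Q$, which gives \ref{P2}.

\begin{fac}\label{fac:perm}
For any orderings $\pi,\pi'$ of an $(r+2)$-block $Q$, there is a $Q$-word $w(\pi,\pi')$ of length at most $(r+2)^3$ that begins with $\pi\pi\pi$ and ends with $\pi'\pi'\pi'$.
\end{fac}

\begin{proof}
Regard the $r+2$ elements of $Q$ as distinct.
Transform $\pi$ into $\pi'$ by at most $\binom{r+2}2$ swaps of neighbouring elements. Concatenate all the orderings that occur, with two extra copies of the first and of the last.
From one ordering to the next, each element moves by at most one place, so its consecutive occurrences are at least $r+1$ apart.
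\end{proof}

\subsection{Proof of Lemma \ref{lem:extend}}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $c$ be the constant of Lemma~\ref{lem:embed} for $h$ and $\beta$. We may assume that $\eta\le\gamma$ and $c\gamma m\ge2\lceil\eta m\rceil$.
Write $Q=(X,Z)$, $Q'=(X',Z')$, $\omega:=\omega(Q)$ and $\omega':=\omega(Q')$.

We prove \ref{E2}--\ref{E4} by a common scheme.
In each case we construct a pattern $H$ from a word of length at most $h$ that begins with $\omega\omega\omega$ and ends with $\omega'\omega'\omega'$.
Let $O$ be the last copy of $\omega'$.
Equal letters in consecutive copies of $\omega'$ are more than $r$ apart.
So $O$ is a union of cells, one for each vertex of $X'\cup Z'$, and the paired positions in the preceding copy are those with letters in $X'$.
Since $\omega'$ lists the core first, all neighbours of these positions in $O$ have letters in $X'$ too.
Thus $O$ may be left open.

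For a cell $F$ with letter $u$, put $U_F:=C\cap V_u$ if $F$ meets the first copy of $\omega$, and $U_F:=U\cap V_u$ otherwise.
Apply Lemma~\ref{lem:embed}.
As $C$ is a $Q$-port, the embedded vertices, taken in order, continue the $r$-path $P$.
Choosing $\lceil\eta m\rceil$ vertices from each set $C_F$ with $F\subseteq O$ gives a $Q'$-port in $U$ at the new end.
It remains to specify the patterns.

\medskip\noindent\textbf{Proof of \ref{E2} under \ref{L1}.}
Let $\sigma$ be an ordering of an $(r+1)$-block contained in $Q$ and $Q'$.
Let $\pi$ be an ordering of $Q$ that ends with $\sigma$, and $\pi'$ an ordering of $Q'$ that begins with $\sigma$.
Put $w_1:=w(\omega,\pi)$ and $w_2:=w(\pi',\omega')$, and let $H$ be the graph of $w_1\sigma w_2$.
The initial part $w_1\sigma\sigma$ of this word is a $Q$-word, and its final part $\sigma\sigma w_2$ is a $Q'$-word.
Hence the paired positions of $H$ in $w_1\sigma$ have letters in $X$, and those in $\sigma w_2$ have letters in $X'$.
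Any $r+1$ consecutive positions lie within $w_1\sigma$ or within $\sigma w_2$, so $H$ is a pattern.

\medskip\noindent\textbf{Proof of \ref{E2} under \ref{L2}.}
Let $\sigma$ be an ordering of an $r$-block contained in $(X\cap X',Z\cap Z')$.
A letter of $\sigma$ lies in $X$ if and only if it lies in $X'$.
Define $\pi,\pi',w_1,w_2$ from $\sigma$ as before.
Glue $w_1$ to $w_2$ by identifying the final $\sigma$ of $w_1$ with the initial $\sigma$ of $w_2$, and let $H$ be the graph of the resulting word.
Any $r+1$ consecutive positions lie within $w_1$ or within $w_2$, which gives \ref{P1}.
A paired position of $H$ in $w_1$ is either paired within $w_1$, or lies in $\sigma$ and is paired within $w_2$.
In both cases its letter lies in $X$.
Likewise, the paired positions in $w_2$ have letters in $X'$. This gives \ref{P2}.

\medskip\noindent\textbf{Proof of \ref{E3}.}
Take the graph of the word consisting of $\ell+1$ copies of $\omega$.
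Obtain $H$ by also joining any two positions in the first $\ell$ copies that are exactly $r+1$ apart.
Any $r+2$ consecutive letters form the multiset $Q$, so $H$ is a pattern whose paired positions are those with letters in $X$.
No added edge meets $O$, so the scheme applies, and the embedded vertices form the required $(r+1)$-path.

\medskip\noindent\textbf{Proof of \ref{E4}.}
Let $\sigma$ be an ordering of $T$, and define $\pi,\pi',w_1,w_2$ from $\sigma$ as before.
Take the graph of the word $w_1\ast w_2$, where $\ast$ is a new symbol, and obtain $H$ by deleting the position of $\ast$.
If $r+1$ consecutive positions include $\ast$, then the other $r$ letters form the multiset $T$.
So $H$ is a pattern, for the same reasons as the graph of a $Q$-word.
We modify the scheme by putting $U_F:=N(v)\cap U\cap V_u$ for every cell $F$ that has a letter $u\in T$ and does not meet the first copy of $\omega$.
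That copy is a union of cells, so all neighbours of $\ast$ are embedded into $N(v)$.
We then place $v$ at the position of $\ast$.

\medskip\noindent\textbf{Proof of \ref{E1} and \ref{E5}.}
Let $\overleftarrow\omega$ be the reverse of $\omega$.
For \ref{E1}, apply Lemma~\ref{lem:embed} to the graph of $w(\overleftarrow\omega,\omega)$, with $U_F:=U\cap V_u$ for each cell $F$ with letter $u$.
By the argument above and its mirror image, the first and last $r+2$ positions may be left open.
The sets $C_F$ have size at least $2\lceil\eta m\rceil$, so they contain disjoint $Q$-ports for the two ends.

For \ref{E5}, apply Lemma~\ref{lem:embed} to the graph of $w(\omega,\overleftarrow\omega)$ with $O=\emptyset$.
For a cell $F$ with letter $u$, take $U_F:=C'\cap V_u$ if $F$ lies in the last copy of $\overleftarrow\omega$, and $U_F:=C\cap V_u$ otherwise.
The embedded $r$-path continues the given path at the end with port $C$, and its reverse continues it at the end with port $C'$. This closes the cycle.
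\end{proof}

\subsection{Proof of Lemma \ref{lem:embed}}\label{sec:embed}

We need paths with large common neighbourhoods.
The following statement is a version of the tree-building lemma of \cite{EHSS}.
Our proof uses the easy even case of the Blakley--Roy inequality \cite{BR}.

\begin{lemma}\label{lem:path}
Let $h\in\mathbb N$, $\beta\in(0,\frac12)$, $\theta:=\frac12\beta^{2h^2}$ and $d:=\lceil4h^2/\theta\rceil$.
Let $S,S_1,\dots,S_j$ be non-empty vertex sets of a graph $G$, where $0\le j\le h$ and $|S|>d\cdot\alpha(G)$.
Suppose that every vertex of $S$ has at least $\frac{1+\beta}2|S_i|$ neighbours in each $S_i$.
Then $G[S]$ contains a path on $h$ vertices with at least $\theta|S_i|$ common neighbours in each $S_i$.
\end{lemma}

\begin{proof}
The chromatic number of $G[S]$ exceeds $d$, so $G[S]$ has a subgraph $J$ of minimum degree at least $d$.
Let $v_0v_1\dots v_{2h}$ be a simple random walk on $J$, started from the stationary distribution $p(v):=d_J(v)/(2e(J))$.
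It repeats a vertex with probability at most $4h^2/d\le\theta$.

For $Y\subseteq V(J)$, let $B$ be the symmetric matrix indexed by $V(J)$ with $B_{vv'}:=(d_J(v)d_J(v'))^{-1/2}$ if $vv'\in E(J[Y])$, and $B_{vv'}:=0$ otherwise.
Let $\mathbf x$ be the unit vector with entries $\sqrt{p(v)}$.
Then $\mathbb P[v_0,\dots,v_t\in Y]=\mathbf x^{\mathsf T}B^t\mathbf x$ for $1\le t\le2h$.
Diagonalizing $B$ and using the convexity of $\lambda\mapsto\lambda^{2h}$, we get
\begin{equation}\label{eq:walk}
\mathbb P[v_0,\dots,v_{2h}\in Y]\ge\mathbb P[v_0,v_1\in Y]^{2h}.
\end{equation}

Now choose a uniformly random vertex from each $S_i$, independently of each other and of the walk. Let $Y$ be the set of common neighbours of the chosen vertices in $V(J)$.
Any two vertices of $S$ have at least $\beta|S_i|$ common neighbours in each $S_i$, so both lie in $Y$ with probability at least $\beta^h$.
Averaging \eqref{eq:walk} over $Y$ and using convexity again, the whole walk lies in $Y$ with probability at least $\beta^{2h^2}=2\theta$.
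So with probability at least $\theta$ the walk is a path inside $Y$.
Hence some fixed path $P$ on $2h+1$ vertices lies in $Y$ with probability at least $\theta$, that is,
\[
\prod_{i=1}^j\frac{|N(V(P))\cap S_i|}{|S_i|}\ge\theta.
\]
Each factor is then at least $\theta$, and any subpath of $P$ on $h$ vertices is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Take $\theta$ and $d$ from Lemma~\ref{lem:path} and put $c:=(\theta/2)^h$.
We embed the cells outside $O$ one at a time, starting with all those that have only one vertex.
Each unembedded cell $F$ has a candidate set $C_F\subseteq U_F$, consisting of the unused vertices that are adjacent to the images of all embedded neighbours of $F$.
We show that each step can be made so that every remaining candidate set retains at least a $\theta/2$ fraction of its vertices.
There are at most $h$ steps, so $|C_F|\ge c|U_F|\ge c\eta m$ throughout, which proves the lemma.

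Let $F$ be the next cell, and let $F_1,\dots,F_j$ be the other unembedded cells with a neighbour in $F$.
Their letters differ from that of $F$.
Let $d_i$ be the density in $G'$ between the clusters of $F$ and $F_i$. By \ref{P2}, $d_i\ge\beta$.
Let $S$ be the set of vertices of $C_F$ with at least $(d_i-\eps)|C_{F_i}|$ neighbours in each $C_{F_i}$. By regularity,
\[
|S|\ge c\eta m-h\eps m>d\eps m\ge d\cdot\alpha(G).
\]

If $F$ has one vertex, we map it to any vertex of $S$, noting that $d_i-\eps\ge\beta/2\ge\theta$.
Otherwise each $F_i$ has at least two vertices or lies in $O$.
By \ref{P2} and the assumption on $O$, we then have $d_i\ge\frac12+\beta$ for all $i$.
By \ref{P1} and Lemma~\ref{lem:path}, we can map $F$ to a path in $G[S]$ with at least $\theta|C_{F_i}|$ common neighbours in each $C_{F_i}$.
In both cases we finally remove the newly used vertices, of which there are at most $h$, from all candidate sets.
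As $m$ is large, each candidate set retains at least a $\theta/2$ fraction of its vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms}, 49:669--693, 2016.

\bibitem{BR} G.~R. Blakley and P.~Roy. A H\"older type inequality for symmetric matrices with nonnegative entries. \emph{Proc. Amer. Math. Soc.}, 16:1244--1245, 1965.

\bibitem{CHTY} M.~Chen, J.~Han, Y.~Tang and D.~Yang. On powers of Hamilton cycles in Ramsey--Tur\'an theory. arXiv:2305.17360, 2023.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{EHSS} P.~Erd\H{o}s, A.~Hajnal, V.~T. S\'os and E.~Szemer\'edi. More results on Ramsey--Tur\'an type problems. \emph{Combinatorica}, 3:69--81, 1983.

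\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os. Some remarks on Ramsey's and Tur\'an's theorem. In \emph{Combinatorial Theory and its Applications, II}, pages 395--404. North-Holland, 1970.

\bibitem{HWY} X.~Hou, X.~Wang and Z.~Yin. Clique factors in dense graphs without large $K_\ell$-free sets. arXiv:2612.33244, 2026.

\bibitem{KnS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B}, 148:60--83, 2021.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi. Proof of the Seymour conjecture for large graphs. \emph{Ann. Comb.}, 2:43--60, 1998.

\bibitem{KoS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, pages 295--352. J\'anos Bolyai Math. Soc., 1996.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

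\bibitem{SS} M.~Simonovits and V.~T. S\'os. Ramsey--Tur\'an theory. \emph{Discrete Math.}, 229:293--340, 2001.

\bibitem{ST} K.~Staden and A.~Treglown. The bandwidth theorem for locally dense graphs. \emph{Forum Math. Sigma}, 8, 2020. arXiv:1807.09668.

\end{thebibliography}

\end{document}
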